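# The sharp rate for locating a change in a nonparametric time series regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mohr and Selk located a fixed change in a regression function to within $O_P(1)$ observations, assuming that the covariate law is constant on each side of the change. We determine how the error depends on the size of the change. For $\nu$-smooth functions of $d<4\nu$ variables and a change of $L^2$-size $\kappa$, the minimax error is
$$\min\{n,\ \kappa^{-2}+n^{-1}\kappa^{-4-d/\nu}\},$$
with no logarithmic factors. Our estimator does not need to know $\kappa$. It allows autoregression, covariate densities that change at every time, and errors with only two moments. We also settle two questions left open for the Mohr–Selk estimator itself: its rate under autoregression and its limit law.

## 1. The problem and previous results

We observe $(X_t,Y_t)\in\mathbb R^d\times\mathbb R$, $1\le t\le n$, with
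$$Y_t=m_1(X_t)1\{t\le\tau\}+m_2(X_t)1\{t>\tau\}+U_t .$$
The law may depend on $n$, and $X_t$ may contain lagged responses. Put
$$g=m_1-m_2,\qquad \mu=(m_1+m_2)/2,\qquad \mathcal F_t=\sigma(X_s,\,s\le t;\ U_s,\,s<t).$$

Mohr and Selk (arXiv:1909.07178, cited as [MS]) fix $m_1,m_2$ and take $\tau=\lfloor ns_0\rfloor$ with $0<s_0<1$. Let $\hat m_n$ be the Nadaraya–Watson estimator, and let $\omega_n$ be the indicator of $J_n=[-c_n,c_n]^d$, where $c_n\to\infty$. Their estimator of $\tau$ is
$$\hat k=\min\operatorname*{argmax}_k\|S_k\|_\infty,\qquad S_k(z)=\sum_{t\le k}(Y_t-\hat m_n(X_t))\,\omega_n(X_t)1\{X_t\le z\}.\tag{1}$$
They prove $\hat k-\tau=O_P(1)$ when the covariate density is constant on each side of $\tau$. For autoregressions they obtain only $o_P(n)$. They leave the limit law open.

The other relevant results known to me are listed below. I quote them from memory, so claims of novelty are to the best of my knowledge.

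* **Fixed changes.** Dümbgen (1991) and Ben Hariz, Wylie and Zhang (2007) obtain $O_P(1)$ for changes in a marginal law. Kirch and Schwaar (2021) obtain rates and limit laws for nonlinear autoregressions when the change shifts the mean residual of a parametric neural network fit. Yang, Li and Zhang (2020) and Nie and Nicolae (2022) give other kernel procedures for conditional changes.
* **Small parametric changes.** The rate $\kappa^{-2}$ is known for linear regression (Bai 1997; Xu, Wang, Zhao and Yu 2024). For a weak change in a $D$-dimensional mean, Wang and Shao (2023) obtain an error of order $D/(n\kappa^4)$.
* **Small nonparametric changes.** The strongest results I know are those of Madrid Padilla, Wang, Zhao and Yu (2022), for mean functions sampled at independent design points, and of Madrid Padilla, Xu, Wang, Madrid Padilla and Yu (2023), for densities under mixing. They give errors of order at best $\kappa^{-2}$. They require $\kappa\gg n^{-\nu/(2\nu+d)}$, so the change must be large enough to be estimated.

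## 2. New results

### 2.1 The minimax rate

Let $Q=[0,1)^d$ and $\kappa=\|g\|_{L^2(Q)}$. Any other cube can be treated by rescaling. Fix parameters
$$\nu,L>0,\qquad 0<\eta\le\tfrac14,\qquad 0<a\le1\le A,\qquad \ell\ge1,\qquad 0<\gamma<1 .$$
Let $\mathcal P_n$ be the class of models satisfying the following conditions.

* **(B1)** $\eta n\le\tau\le(1-\eta)n$. On $Q$, the derivatives of $m_1,m_2$ of orders $0,\dots,\lceil\nu\rceil-1$ are bounded by $L$. Those of the highest order are Hölder with exponent $\nu-\lceil\nu\rceil+1$ and constant $L$.
* **(B2)** On $\{X_t\in Q\}$, $E[U_t\mid\mathcal F_t]=0$ and $E[U_t^2\mid\mathcal F_t]\le A$.
* **(B3)** $X_t$ has a density $f_t$ with $a\le f_t\le A$ on $Q$. For $|s-t|\ge\ell$, the pair $(X_s,X_t)$ has a density bounded by $A$ on $Q^2$.
* **(B4)** The absolute regularity coefficients of $(X_t,Y_t)$ satisfy $\beta(k)\le Ak^{-4/(1-\gamma)}$.

No stationarity is assumed, and $f_t(x)$ need not be smooth in $x$ or in $t$. Define
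$$r_n(\kappa)=\frac1{\kappa^2}+\frac1{n\kappa^{4+d/\nu}} .$$

**Theorem 1 (upper bound).** There are an estimator $\hat\tau$ and a constant $C$, depending only on $d$ and the class parameters, such that for every model in $\mathcal P_n$ with $\kappa\ge n^{-\gamma\nu/d}$,
$$P(|\hat\tau-\tau|\ge j)\le C\,r_n(\kappa)/j\qquad(j=1,2,\dots).$$
If $\nu>d/4$ and $\gamma\ge 2d/(4\nu+d)$, this holds for every $\kappa>0$.

**Theorem 2 (lower bound).** There are $c,\kappa_0>0$ with the following property. For $n\ge4$, $0<\kappa\le\kappa_0$ and any estimator $\tilde\tau$, some model in $\mathcal P_n$ with change size $\kappa$ satisfies
$$P\big(|\tilde\tau-\tau|\ge c\min\{n,r_n(\kappa)\}\big)\ge\tfrac14 .$$

For $\nu>d/4$ and $\gamma\ge 2d/(4\nu+d)$, there are therefore exactly three regimes.

| Size of the change | Minimax error |
|---|---|
| $\kappa\gtrsim n^{-\nu/(2\nu+d)}$ | $\kappa^{-2}$ |
| $n^{-2\nu/(4\nu+d)}\lesssim\kappa\lesssim n^{-\nu/(2\nu+d)}$ | $n^{-1}\kappa^{-4-d/\nu}$ |
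| $\kappa\lesssim n^{-2\nu/(4\nu+d)}$ | $n$ (no consistent estimator of $\tau/n$) |

The middle regime lies outside the nonparametric results in Section 1. In it, a change too small to estimate can still be located, but the usual rate $\kappa^{-2}$ is unattainable. Its lower boundary is Ingster's nonparametric testing rate.

For a fixed change, Theorem 1 gives the conclusion $O_P(1)$ of [MS], now under autoregression and arbitrary covariate drift.

**Scope.** For $\nu\le d/4$, I prove that the bounds match only when $\kappa\ge n^{-\gamma\nu/d}$. This range still extends below the estimation rate if $\gamma>d/(2\nu+d)$. Also, (B1)–(B4) and the assumptions of [MS] are not nested: for example, (B4) uses absolute regularity. The next theorem contains their result as stated.

### 2.2 The Mohr–Selk estimator

Fix $m_1,m_2$ and let $\tau=\lfloor ns_0\rfloor$. The bounds below are uniform in $n$ and $t$.

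* **(A1)** $E[U_t\mid X_t]=0$, and $E|U_t|^p+E|g(X_t)|^p\le C$ for some $p>1$. The strong mixing coefficients satisfy $\alpha(k)\le Ck^{-\varepsilon_0}$ for some $\varepsilon_0\in(0,1)$.
* **(A2)** $X_t$ has a density $f_t$. There are densities $f_->0$ and $f_+$ with $\int|g|f_+>0$, and numbers $\delta_j\to0$, such that for all admissible $j$,
$$\Big\|\frac1j\sum_{t=\tau-j+1}^{\tau}f_t-f_-\Big\|_1\le\delta_j,\qquad \Big\|\frac1j\sum_{t=\tau+1}^{\tau+j}f_t-f_+\Big\|_1\le\delta_j .$$
* **(A3)** $\hat m_n$ is any estimator with $\sup_{J_n}|\hat m_n-\bar m_n|=o_P(1)$. Here $\bar m_n=m_2+\lambda_ng$ and $\lambda_n=\sum_{t\le\tau}f_t/\sum_{t\le n}f_t$, with $0/0=0$.

Put
$$\bar f=s_0f_-+(1-s_0)f_+,\qquad \lambda=\frac{s_0f_-}{\bar f},\qquad H(z)=\int_{x\le z}\frac{g f_-f_+}{\bar f}\,dx .$$
The limit law needs one more condition.

* **(A4)** There is a sequence $(X_i^*,U_i^*)_{i\in\mathbb Z}$ such that, for each $n$, $(X_t,U_t)_{1\le t\le n}$ has the law of $(X^*_{t-\tau},U^*_{t-\tau})_{1\le t\le n}$. The conditional law of $U_i^*$ given $X_i^*$ and the past has no atoms. The function $|H|$ has a unique maximizer $z_*$ in $[-\infty,\infty]^d$.

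**Theorem 3.** Under (A1)–(A3), the estimator (1) satisfies $\hat k-\tau=O_P(1)$. If (A4) also holds, then
$$\hat k-\tau\ \xrightarrow{d}\ \min\operatorname*{argmax}_{i\in\mathbb Z}W(i).$$
Here $W(0)=0$ and, with $\varsigma=\operatorname{sign}H(z_*)$,
$$W(i)-W(i-1)=\varsigma\big[U_i^*+\big(1\{i\le0\}-\lambda(X_i^*)\big)g(X_i^*)\big]1\{X_i^*\le z_*\}.$$

**This contains the main theorem of [MS].** Their (U), (M) and (P) imply (A1). Their (F), with (X1) or (X2), implies (A2) with $\delta_j=0$. Their Lemma A.1 shows that (P), (N), (J), (F), (K) and (B) imply (A3) for the Nadaraya–Watson estimator.

**It also covers their autoregressive case.** Suppose the process is stationary up to $\tau$ and is driven by i.i.d. innovations. Then $f_{\tau+i}$ does not depend on $n$. Their condition (X3) says that the Cesàro means of these densities converge pointwise to a density $f_+$. Scheffé's lemma then gives (A2), under the identifiability condition $\int|g|f_+>0$, which their consistency proof also needs. So their bound $o_P(n)$ improves to $O_P(1)$. In their Gaussian AR(1) example, (A4) holds with $z_*=0$.

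## 3. The estimator of Theorem 1

If $m_1,m_2$ were known, least squares would maximize the partial sums of $g(X_t)(Y_t-\mu(X_t))$. We estimate $g$ and $\mu$ on different blocks, so that the product of their errors averages out even when both errors exceed $\kappa$.

This adapts the double sample splitting of Newey and Robins (2018). To handle autoregression we use predictable regression weights, a batched variant of the W-decorrelation of Deshpande, Mackey, Syrgkanis and Taddy (2018).

**Blocks.** Let $N=\lfloor\eta n/4\rfloor$. The training blocks are the integer intervals
$$T_1=(0,N],\quad T_1'=(2N,3N],\quad T_2'=(n-3N,n-2N],\quad T_2=(n-N,n].$$
The search block is $T_0=(4N,n-4N]$.

**Basis.** Let $\mathcal H$ be the set of $h\in\{1,\frac12,\frac14,\dots\}$ with $D:=h^{-d}\le n^\gamma\log n$. For $h\in\mathcal H$, split $Q$ into $D$ cubic cells of side $h$.

Fix an orthonormal basis, containing the constant $1$, of the polynomials of degree less than $\nu$ in $L^2(Q)$. Let $\phi=\phi_h$ be the vector of its normalized, rescaled copies on all cells, each copy vanishing outside its cell. Then
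$$\int\phi\phi^\top=\mathrm{Id},\qquad|\phi(x)|^2\le CD,\qquad\phi(x)^\top\phi(y)=0\ \text{ unless $x,y$ share a cell}.\tag{2}$$

**Fit on one training block.** Put $K=\lceil\log^2n\rceil$. Inside the block take consecutive batches $B_1,\dots,B_K$ of sizes $N_i=\lfloor N/(2i^2)\rfloor$. Define
$$G_i=\frac1{N_i}\sum_{t\in B_i}\phi(X_t)\phi(X_t)^\top,\qquad R_0=\mathrm{Id},\qquad R_i=R_{i-1}\Big(\mathrm{Id}-\frac{G_i}{2A}\Big),$$
$$w_t=\frac{R_{i-1}\phi(X_t)}{2AN_i}\quad(t\in B_i),\qquad \hat m(x)=\phi(x)^\top\sum_tw_tY_t .$$
Call the fits on the four training blocks $\hat m_1,\hat m_1',\hat m_2',\hat m_2$. Set
$$\hat g_h=\hat m_1-\hat m_2,\qquad\hat g_h'=\hat m_1'-\hat m_2',\qquad\hat\mu_h=(\hat m_1'+\hat m_2')/2 .$$

**Location.** Let $\hat\tau_h$ be the smallest maximizer, over $4N\le k\le n-4N$, of
$$V_h(k)=\sum_{4N<t\le k}\hat g_h(X_t)\big(Y_t-\hat\mu_h(X_t)\big).$$

**Resolution.** Let $\hat h$ be the largest $h\in\mathcal H$ satisfying
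$$\int_Q\hat g_h\hat g_h'\ge(\Lambda h^\nu)^2,\tag{3}$$
and let $\hat h=1$ if there is none. The constant $\Lambda$ is specified in Section 4.2. The estimator is $\hat\tau=\hat\tau_{\hat h}$. For the finitely many $n$ for which the construction is undefined, put $\hat\tau=1$.

## 4. Proof of Theorem 1

In this section all functions are set to zero outside $Q$. This is harmless because observations with $X_t\notin Q$ contribute zero to every sum above. Constants depend only on $d$ and the class parameters.

Since $\kappa\le2L$, we have $r_n(\kappa)\ge c$. The error never exceeds $n$. We may therefore assume that $j\le n$ and that $n$ is large. We may also discard events of probability at most $Cr_n(\kappa)/n$, and in particular events of probability at most $C/n$.

The last sentence of the theorem follows from the first, because $\kappa\le n^{-2\nu/(4\nu+d)}$ implies $r_n(\kappa)\ge n$.

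We use one standard fact, which follows by induction from the definition of $\beta$.

> **(TV)** The joint law of $k$ successive blocks of observations, at mutual distances at least $q$, is within $(k-1)\beta(q)$ in total variation of the product of their laws.

### 4.1 One training block

**Lemma 1.** Consider a training block with regression function $m$. Outside one event of probability at most $C/n$, we have $\hat m=m+b+e$ for every $h\in\mathcal H$, where
$$\|b\|_\infty\le Ch^\nu\ \text{ surely},\qquad e=\phi^\top\zeta,\qquad E\zeta\zeta^\top\preceq\frac Cn\,\mathrm{Id}.\tag{4}$$
The event, $b$ and $\zeta$ depend only on the observations in that block.

*Proof.* **The design event.** Let $\Omega$ be the event that $\frac a2\mathrm{Id}\preceq G_i\preceq2A\,\mathrm{Id}$ for all $i\le K$ and $h\in\mathcal H$.

Put $q=\lceil n^{(1-\gamma)/2}\rceil$ and split each batch into residue classes modulo $q$. Each class has at least $cn/(qK^2)$ elements. Since $G_i$ is a convex combination of the Gram matrices of its classes, it suffices to bound those. By (TV), treating the observations within each class as independent costs at most $n\beta(q)\le A/n$ in total.

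The expected Gram matrix of a class lies between $a\,\mathrm{Id}$ and $A\,\mathrm{Id}$. The matrix is block diagonal, with blocks of fixed size. Each entry is an average of variables whose absolute values and variances are at most $CD$. By Bernstein's inequality, an entry deviates from its mean by more than a fixed small constant with probability at most
$$2\exp\Big(-\frac{cn}{qK^2D}\Big)\le2\exp\Big(-\frac{c\,n^{(1-\gamma)/2}}{\log^5n}\Big).$$
A union bound over the polynomially many entries, classes and values of $h$ gives $P(\Omega^c)\le C/n$.

**The noise.** On $\Omega$ we have $\|R_i\|_{\rm op}\le\rho^i$, where $\rho=1-a/(4A)$. As $N_i\ge cn/i^2$, on $\Omega$
$$\sum_tw_tw_t^\top=\sum_i\frac{R_{i-1}G_iR_{i-1}^\top}{4A^2N_i}\preceq\frac{C_0}n\mathrm{Id}$$
for a constant $C_0$. Define
$$\tilde w_t=w_t\,1\Big\{\sum_{s\le t}w_sw_s^\top\preceq\frac{C_0}n\mathrm{Id}\Big\},\qquad\zeta=\sum_t\tilde w_tU_t .$$
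The vector $\tilde w_t$ is $\mathcal F_t$-measurable, vanishes when $X_t\notin Q$, and equals $w_t$ on $\Omega$. Moreover $\sum_t\tilde w_t\tilde w_t^\top\preceq(C_0/n)\mathrm{Id}$ surely. Orthogonality of martingale differences gives $E\zeta\zeta^\top\preceq(AC_0/n)\mathrm{Id}$.

**The bias.** Taylor expansion on each cell gives $m=\phi^\top\theta+\Delta$, with $|\theta|\le C$ and $\|\Delta\|_\infty\le Ch^\nu$. Telescoping gives $\sum_tw_t\phi(X_t)^\top=\mathrm{Id}-R_K$. Hence on $\Omega$ we have $\hat m=m+b+e$ with
$$b=-\Delta-\phi^\top R_K\theta+\phi^\top\sum_tw_t\Delta(X_t).$$
Put $b=0$ outside $\Omega$.

The second term is at most $C\sqrt D\rho^K\le Ch^\nu$ in absolute value, since $\rho^K$ decays faster than any power of $n$.

For the third term, let $t\in B_i$. Then $|\phi(x)^\top w_t|\le CD\rho^{i-1}/N_i$. Since $R_{i-1}$ is block diagonal, this quantity vanishes unless $X_t$ lies in the cell of $x$. The diagonal entry of $G_i$ for the basis function $\sqrt D\,1_{\rm cell}$ shows that at most $2AN_i/D$ indices $t\in B_i$ have this property. So the third term is at most $C\|\Delta\|_\infty\sum_i\rho^{i-1}\le Ch^\nu$. ∎

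### 4.2 Reduction to independent blocks

By (TV), at a cost of $4\beta(N)\le C/n$, we may take the five blocks to be independent. Each keeps its own law. In particular, by the tower property, (B2) holds on $T_0$ for the filtration of that block enlarged by all the training data.

By Lemma 1, at a further cost of $C/n$, we may replace the fitted functions, simultaneously for all $h$, by
$$\hat g_h=g+b+e,\qquad\hat g_h'=g+b'+e',\qquad\hat\mu_h=\mu+b''+e''.$$
These have the following properties.

* The three biases have sup norm at most $C_1h^\nu$, for a constant $C_1$.
* The three noise terms have the form (4). Their expected squared $L^2$ norms are thus at most $CD/n$.
* The collections $(b,e)$ and $(b',e',b'',e'')$ and the observations in $T_0$ are mutually independent.

We set $\Lambda=24C_1/\sqrt a$.

**Lemma 2.** Let $e=\phi^\top\zeta$ satisfy (4), and let $F$ be a random function on $Q$. Suppose that $\zeta$, $F$ and the observations in $T_0$ are mutually independent. Let $I_1\subset\dots\subset I_u\subset T_0$ be intervals with $|I_i|=i$ and a common left or right endpoint. Then
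$$E\max_{i\le u}\Big|\sum_{t\in I_i}e(X_t)F(X_t)\Big|^2\le Cu\,E\|F\|_2^2 .$$

*Proof.* For an interval $I\subset T_0$, integrating over $\zeta$ first gives
$$E\Big|\sum_{t\in I}e(X_t)F(X_t)\Big|^2\le\frac Cn\sum_{s,t\in I}E\big[\phi(X_s)^\top\phi(X_t)F(X_s)F(X_t)\big].$$
By (2) and (B3), a term with $|s-t|<\ell$ is at most $CD\,E\|F\|_2^2$. Any other term is at most
$$CD\,E\sum_{\rm cells}\Big(\int_{\rm cell}|F|\Big)^2\le C\,E\|F\|_2^2 .$$
So the second moment is at most $Cn^{-1}(|I|D+|I|^2)E\|F\|_2^2$.

Now use Rademacher–Menshov chaining. Measured from the common endpoint, each $I_i$ is a disjoint union of dyadic intervals, at most one of each length $2^l\le u$. There are at most $u/2^l$ dyadic intervals of length $2^l$ in $I_u$. The $L^2(P)$ norm of the maximum is therefore at most
$$C\Big(\frac{E\|F\|_2^2}n\Big)^{1/2}\sum_{2^l\le u}(uD+u2^l)^{1/2}\le C\Big(\frac{E\|F\|_2^2}n\Big)^{1/2}\big(\sqrt{uD}\log n+u\big).$$
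The claim follows from $D\log^2n\le Cn$ and $u\le n$. ∎

### 4.3 A fixed resolution

**Lemma 3.** If $h\in\mathcal H$ and $\Lambda h^\nu\le2\kappa$, then after the reduction of Section 4.2,
$$P(|\hat\tau_h-\tau|\ge j)\le\frac Cj\Big(\frac1{\kappa^2}+\frac D{n\kappa^4}\Big).$$

*Proof.* To the left of $\tau$, put $\epsilon=1$ and $I_i=(\tau-i,\tau]$. To the right, put $\epsilon=-1$ and $I_i=(\tau,\tau+i]$. Only intervals contained in $T_0$ are considered. In both cases
$$V_h(\tau)-V_h(\tau-\epsilon i)=\sum_{t\in I_i}\big[(g+b)(g/2-\epsilon b'')\big](X_t)+Z_i,\tag{5}$$
where
$$Z_i=\sum_{t\in I_i}\big[e\,(g/2-\epsilon b''-\epsilon e'')-\epsilon e''(g+b)\big](X_t)+\epsilon\sum_{t\in I_i}\hat g_h(X_t)U_t .$$
Fix an integer $u\ge1$ with $I_u\subset T_0$, and consider $u\le i\le2u$.

**The drift.** Put $\delta=C_1h^\nu$, so that $\delta^2\le a\kappa^2/144$. Pointwise,
$$(g+b)(g/2-\epsilon b'')\ge g^2/2-\tfrac32\delta|g|-\delta^2\ge g^2/4-4\delta^2.$$
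For $|s-t|<\ell$, the covariance of $g^2(X_s)$ and $g^2(X_t)$ is at most $C\kappa^2$ in absolute value. For $|s-t|\ge\ell$, (B3) and the boundedness of $g$ bound it by
$$C\min\{\kappa^4,\beta(|s-t|)\}\le C\kappa^2\beta(|s-t|)^{1/2},$$
which is summable by (B4). Thus $\sum_{t\in I_u}g^2(X_t)$ has mean at least $au\kappa^2$ and variance at most $Cu\kappa^2$.

By Chebyshev's inequality, this sum is at least $au\kappa^2/2$ outside an event of probability $C/(u\kappa^2)$. In that case, for all $u\le i\le2u$, the first term on the right of (5) is at least
$$au\kappa^2/8-8u\delta^2\ge au\kappa^2/16 .$$

**The fluctuation.** Apply Lemma 2 to $e$ with $F=g/2-\epsilon b''-\epsilon e''$, and to $e''$ with $F=g+b$. In both cases $E\|F\|_2^2\le C(\kappa^2+D/n)$.

The same bound holds for $E\|\hat g_h\|_2^2$. The variables $\hat g_h(X_t)U_t$ are martingale differences, so Doob's inequality applies to them. On the left of $\tau$, we write each backward sum as a difference of two forward sums. Altogether,
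$$E\max_{i\le2u}Z_i^2\le Cu(\kappa^2+D/n).$$

By Markov's inequality, the probability that (5) is nonpositive for some $i\in[u,2u]$ is at most $C(\kappa^2+D/n)/(u\kappa^4)$. Sum this over $u=j,2j,4j,\dots$ and over both sides of $\tau$. ∎

### 4.4 The selected resolution

With inner products in $L^2(Q)$, write
$$\langle\hat g_h,\hat g_h'\rangle=\langle g+b,g+b'\rangle+\Xi_h,\qquad\Xi_h=\langle e,g+b'+e'\rangle+\langle e',g+b\rangle .$$
If $F$ is independent of $e$, then (4) and Bessel's inequality give $E\langle e,F\rangle^2\le(C/n)E\|F\|_2^2$. The same holds for $e'$. Hence
$$E\,\Xi_h^2\le\frac Cn\Big(\kappa^2+h^{2\nu}+\frac Dn\Big).\tag{6}$$
Put $u_h=\Lambda h^\nu$. Both biases have norm at most $u_h/8$.

**Coarse resolutions fail the test.** If $u_h>2\kappa$, then $\langle g+b,g+b'\rangle\le(5u_h/8)^2\le u_h^2/2$. By (6), condition (3) holds with probability at most $Cr_n(u_h)/n$. The $u_h$ form a geometric progression, so these probabilities sum to at most $Cr_n(\kappa)/n$.

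**A suitable resolution passes.** Let $h_*$ be the largest dyadic $h\le1$ with $u_h\le\kappa/2$. Since $\kappa\le2L$,
$$h_*^{-d}\le C\kappa^{-d/\nu}\le Cn^\gamma,$$
so $h_*\in\mathcal H$ for large $n$. At $h_*$ we have $\langle g+b,g+b'\rangle\ge\kappa^2/2$, while the threshold in (3) is at most $\kappa^2/4$. By (6), condition (3) fails at $h_*$ with probability at most $Cr_n(\kappa)/n$.

Outside these events, $\hat h$ belongs to the deterministic set $\{h\in\mathcal H:h\ge h_*,\ u_h\le2\kappa\}$. This set has at most $2+2/\nu$ elements, and each satisfies $D\le C\kappa^{-d/\nu}$. Lemma 3 and a union bound over the set prove Theorem 1. ∎

## 5. Proof of Theorem 2

We use Ingster's random-sign prior under both hypotheses and compare the two mixtures directly.

**The models.** Let the $X_t$ be i.i.d. uniform on $Q$. Let the $U_t$ be i.i.d. $N(0,1)$, independent of the covariates. Fix a smooth $\psi$ with compact support in $(0,1)^d$ and $\int\psi^2=1$.

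Split $Q$ into $D=k^d$ cubes with lower corners $x_i$, and put $\psi_i(x)=\psi(k(x-x_i))$. For $\xi\in\{\pm1\}^D$ let
$$g_\xi=\kappa\sum_i\xi_i\psi_i,\qquad m_1=g_\xi/2,\qquad m_2=-g_\xi/2 .$$
Then $\|g_\xi\|_2=\kappa$, and the Hölder norm of $g_\xi$ is at most $C_\psi\kappa k^\nu$. Choose $k=\lfloor(L/(C_\psi\kappa))^{1/\nu}\rfloor$. For $\kappa\le L/C_\psi$, the smoothness condition holds and $D\ge c\kappa^{-d/\nu}$.

Let $\tau_-=\lfloor n/2\rfloor$ and $\tau_+=\tau_-+j$, where $1\le j\le n/4$. All the resulting models lie in $\mathcal P_n$. Let $P_\pm$ be the law of the data with change point $\tau_\pm$, averaged over uniform $\xi$. Convexity of the Kullback–Leibler divergence gives
$$\mathrm{KL}(P_+,P_-)\le j\kappa^2/2 .\tag{7}$$

**A second bound on the divergence.** Condition on the covariates. Let $I=(\tau_-,\tau_+]$, and let $\epsilon_t$ equal $1$ before $I$ and $-1$ after $I$. Put
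$$Z_i=\frac\kappa2\sum_{t\notin I}\epsilon_t\psi_i(X_t)Y_t,\qquad Z_i'=\frac\kappa2\sum_{t\in I}\psi_i(X_t)Y_t .$$
Let $P_0$ be the law under which the $Y_t$ are i.i.d. $N(0,1)$. Under $P_0$ these $2D$ variables are independent centred Gaussians, with variances
$$v_i=\frac{\kappa^2}4\sum_{t\notin I}\psi_i^2(X_t),\qquad v_i'=\frac{\kappa^2}4\sum_{t\in I}\psi_i^2(X_t).$$
Averaging the Gaussian likelihood over $\xi$ gives
$$\frac{dP_\pm}{dP_0}=\prod_ie^{-(v_i+v_i')/2}\cosh(Z_i\pm Z_i').$$

The function $\Phi(x,y)=\log\cosh(x+y)-\log\cosh(x-y)$ vanishes on both axes and satisfies $0\le\partial_x\partial_y\Phi\le2$. Hence $|\Phi(x,y)|\le2|xy|$. Also $\cosh(x+y)-\cosh(x-y)=2\sinh x\sinh y$.

The symmetrized divergence $\mathrm{KL}(P_+,P_-)+\mathrm{KL}(P_-,P_+)$ is additive over the factors. Conditionally on the covariates, it therefore equals
$$\sum_ie^{-(v_i+v_i')/2}E_0\big[2\sinh Z_i\sinh Z_i'\;\Phi(Z_i,Z_i')\big].$$
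Since $E[Z\sinh Z]=ve^{v/2}$ for $Z\sim N(0,v)$, this is at most
$$4\sum_ie^{-(v_i+v_i')/2}E_0[Z_i\sinh Z_i]\,E_0[Z_i'\sinh Z_i']=4\sum_iv_iv_i' .$$

As functions of the covariates, $v_i$ and $v_i'$ are independent. Their means are at most $n\kappa^2/(4D)$ and $j\kappa^2/(4D)$. Averaging over the covariates gives
$$\mathrm{KL}(P_+,P_-)\le\frac{nj\kappa^4}{4D}.\tag{8}$$

**Conclusion.** Together, (7) and (8) give $\mathrm{KL}(P_+,P_-)\le C_2j/r_n(\kappa)$ for a constant $C_2$. Take
$$j=\big\lfloor\min\{n/4,\ r_n(\kappa)/(2C_2)\}\big\rfloor.$$
If $\kappa_0$ is small enough, then $j\ge1$, and so $j/2\ge c\min\{n,r_n(\kappa)\}$.

By Pinsker's inequality, the total variation distance between $P_+$ and $P_-$ is at most $1/2$. The two events $\{|\tilde\tau-\tau_\pm|<j/2\}$ are disjoint. Hence $P_\pm(|\tilde\tau-\tau_\pm|\ge j/2)\ge1/4$ for one choice of sign. The same inequality then holds for some component $\xi$ of that mixture. ∎

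## 6. Proof of Theorem 3

Write $\|\cdot\|$ for the supremum over $z$. Call an array $Z_{n,j}$ *negligible* if, for every $\varepsilon>0$,
$$\lim_{M\to\infty}\limsup_{n\to\infty}P\Big(\sup_{j\ge M}|Z_{n,j}|>\varepsilon\Big)=0,$$
where $j$ ranges over the admissible indices.

**Lemma 4.** Suppose the sequences $(V_{n,i})_{i\ge1}$ have uniformly bounded $p$th moments and satisfy the mixing bound in (A1). Then $j^{-1}\sum_{i\le j}(V_{n,i}-EV_{n,i})$ is negligible.

*Proof.* We follow Etemadi's subsequence argument. Extend finite sequences by zeros. By splitting into positive and negative parts, assume $V_{n,i}\ge0$.

Truncate at a level $T$. The truncated variables at lag $k$ have covariance at most $4T^2\alpha(k)$ in absolute value. Hence
$$E\Big|\frac1j\sum_{i\le j}(V_{n,i}-EV_{n,i})\Big|\le C\big(Tj^{-\varepsilon_0/2}+T^{1-p}\big).$$
With $T=j^{\varepsilon_0/4}$, this is at most $Cj^{-\delta}$ for some $\delta>0$.

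Fix $\rho\in(0,1)$ and put $j_l=\lceil M(1+\rho)^l\rceil$ for $l\ge0$. The supremum of the absolute centred averages along this grid has expectation at most $C_\rho M^{-\delta}$.

The uncentred sums are monotone in $j$, and the means are bounded. So the supremum over all $j\ge M$ is at most three times the grid supremum plus $C(\rho+1/M)$. Let $M\to\infty$ and then $\rho\to0$. ∎

### Step 1: local averages of the residual process

By Fatou's lemma, $\int|g|^pf_\pm\le C$. Thus $H$ is the distribution function of a finite, absolutely continuous signed measure, which is nonzero by (A2). So $H$ is continuous on $[-\infty,\infty]^d$ and $\|H\|>0$.

After division by $n$, the numerator and denominator of $\lambda_n$ converge in $L^1$ to $s_0f_-$ and $\bar f>0$. Passing to almost everywhere convergent subsequences shows that
$$\int|\lambda_n\omega_n-\lambda|\,d\pi\to0\quad\text{for every finite absolutely continuous measure }\pi.\tag{9}$$

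We claim that
$$\Big\|\frac{S_{\tau+j}-S_\tau}j+s_0H\Big\|\quad\text{and}\quad\Big\|\frac{S_\tau-S_{\tau-j}}j-(1-s_0)H\Big\|\quad\text{are negligible.}\tag{10}$$

Consider the first array. By (A3), replacing $\hat m_n$ by $\bar m_n$ changes it by $o_P(1)$, uniformly in $j$. The summands then become $V_t1\{X_t\le z\}$, where
$$V_t=\big(U_t-\lambda_n(X_t)g(X_t)\big)\omega_n(X_t)$$
has a bounded $p$th moment.

*The mean.* Let $f^{(j)}=j^{-1}\sum_{t=\tau+1}^{\tau+j}f_t$. The expected average is $-\int_{x\le z}\lambda_n\omega_n\,g\,f^{(j)}$, while $s_0H(z)=\int_{x\le z}\lambda gf_+$. By Hölder's inequality, the expected average differs from $-s_0H(z)$ by at most
$$C\delta_j^{1-1/p}+\int|\lambda_n\omega_n-\lambda|\,|g|f_+ .$$
This bound does not depend on $z$, and it is negligible by (9).

*The centred part.* Fix $\rho>0$. Choose a finite grid in $[-\infty,\infty]^d$ such that every orthant $\{x\le z\}$ lies between grid orthants $O\subset O'$ with $\int_{O'\setminus O}f_+\le\rho$.

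The absolute centred average at $z$ is at most the sum of the absolute centred averages of $V_t1_O(X_t)$ and $|V_t|1_{O'\setminus O}(X_t)$, plus
$$\frac2j\sum_{t=\tau+1}^{\tau+j}E\big[|V_t|1_{O'\setminus O}(X_t)\big]\le C(\rho+\delta_j)^{1-1/p}.$$
Lemma 4 applies to the finitely many centred averages. Since $\rho$ is arbitrary, the first array in (10) is negligible.

For the second array, reverse time and replace $-\lambda_n$ by $1-\lambda_n$. The same argument applies, using $\int_{x\le z}(1-\lambda)gf_-=(1-s_0)H(z)$.

### Step 2: the rate

Taking $j=\tau$ in the second array of (10) gives, uniformly in $z$ and in probability,
$$S_\tau/\tau\to(1-s_0)H,\qquad S_\tau/(n-\tau)\to s_0H.\tag{11}$$
We now use the convexity argument of Ben Hariz, Wylie and Zhang, also used in [MS]. Write
$$S_{\tau+j}=\Big(1-\frac j{n-\tau}\Big)S_\tau+jE_j,\qquad E_j=\frac{S_{\tau+j}-S_\tau}j+\frac{S_\tau}{n-\tau}.$$
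By (10) and (11), $\|E_j\|$ is negligible. The triangle inequality gives
$$\|S_{\tau+j}\|-\|S_\tau\|\le j\Big(\|E_j\|-\frac{\|S_\tau\|}{n-\tau}\Big),$$
and $\|S_\tau\|/(n-\tau)\to s_0\|H\|>0$ in probability.

On the left of $\tau$, write $S_{\tau-j}=(1-j/\tau)S_\tau+jE_j'$. Again $\|E_j'\|$ is negligible, and $\|S_\tau\|/\tau\to(1-s_0)\|H\|>0$.

So the probability that $\|S_k\|\ge\|S_\tau\|$ for some $k$ with $|k-\tau|\ge M$ tends to zero as $n\to\infty$ and then $M\to\infty$. This proves $\hat k-\tau=O_P(1)$.

### Step 3: the limit law

By (A4), we may construct all samples from the starred sequence. Lemma 4 and the computation of the mean in Step 1 show that, almost surely as $j\to\infty$,
$$W(j)/j\to-s_0\|H\|,\qquad W(-j)/j\to-(1-s_0)\|H\|.$$
So $W$ has a finite, nonempty set of maximizers.

Fix $M$ and $\varepsilon>0$. Since the $X_i^*$ have densities, there is an open neighbourhood $\mathcal N$ of $z_*$ with two properties:

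* $\varsigma H>\|H\|/2$ on $\mathcal N$;
* with probability at least $1-\varepsilon$, all the indicators $1\{X_i^*\le z\}$ with $|i|\le M$ are constant for $z\in\mathcal N$.

Compactness and the uniqueness of $z_*$ give $\sup_{\mathcal N^c}|H|<\|H\|$. For $|j|\le M$ we have $\|S_{\tau+j}-S_\tau\|=O_P(1)$. So (11) gives $S_{\tau+j}/n\to s_0(1-s_0)H$ uniformly, in probability. With probability tending to one, it follows that $\|S_{\tau+j}\|=\sup_{\mathcal N}\varsigma S_{\tau+j}$ for all $|j|\le M$.

When the indicators are constant on $\mathcal N$, so is $S_{\tau+j}-S_\tau$. Since $\varepsilon$ is arbitrary, with probability tending to one we have the exact identity
$$\|S_{\tau+j}\|-\|S_\tau\|=W_n(j):=\varsigma\big(S_{\tau+j}(z_*)-S_\tau(z_*)\big)\qquad(|j|\le M).$$
By (A3) and (9), $W_n(j)\to W(j)$ in probability.

It remains to handle ties. Take $j<j'$ in $[-M,M]$.

* If no $i\in(j,j']$ has $X_i^*\le z_*$, then both $W(j)=W(j')$ and $W_n(j)=W_n(j')$.
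* Otherwise, let $i$ be the last such index. The equality $W(j)=W(j')$ would force $U_i^*$ to equal a given function of $X_i^*$ and the past. For each fixed $i$, this has probability zero by (A4).

Thus, with probability tending to one, $W_n$ and $W$ order the points of $\{-M,\dots,M\}$ identically, ties included. Their smallest maximizers on this set then agree. Finally let $M\to\infty$, using Step 2 and the finiteness of the set of maximizers of $W$. This proves the limit law. ∎
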